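\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Best constants in degenerate stability]{The best constant in the degenerate stability of a Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank proved that the deficit in the conformally invariant Sobolev inequality on $M=\Sph^1(1/\sqrt{d-2})\times\Sph^{d-1}$ controls the fourth power of the distance to the optimizers. We study the best constant $c_d$ in his theorem. For $3\leq d\leq 6$ we show that $c_d=1-Y(M)/Y(\Sph^d)$, where $Y$ is the Yamabe constant, and that $c_d$ is not attained. For $d\geq28$ it is strictly smaller and is attained. In every dimension $1\leq d^2c_d\leq K$ with an explicit $K=9.82\ldots$, and $d^2c_d\to K$. The proofs rest on a reduction to one dimension that is exact both for constants and for bubbles.
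\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}

Let $d\geq3$ and $q=2d/(d-2)$, and let $M=\Sph^1(\tfrac1{\sqrt{d-2}})\times\Sph^{d-1}(1)$ with the product metric $g$. By work of Schoen \cite{Sc}, every $u\in H^1(M)$ satisfies
\begin{equation}\label{eq:sob}
\mathcal E_g[u]:=\int_M\Big(|\nabla u|^2+\frac{(d-2)^2}{4}u^2\Big)dv_g\geq Y\Big(\int_M|u|^q\,dv_g\Big)^{2/q}
\end{equation}
with $Y=\frac{(d-2)^2}4\mathrm{Vol}_g(M)^{2/d}$, and the optimizers are the constants. Engelstein, Neumayer and Spolaor \cite{EnNeSp}, who extended the stability theorem of Bianchi and Egnell \cite{BiEg} to closed manifolds, observed that quadratic stability fails on $M$. Frank \cite[Theorem 3]{Fr} found the optimal power: there is a $c>0$ such that
\begin{equation}\label{eq:frank}
\mathcal E_g[u]-Y\Big(\int_M|u|^q\,dv_g\Big)^{2/q}\geq c\,\frac{\mathcal E_g[u-\overline u]^2}{\mathcal E_g[u]}
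\qquad\text{for all }0\neq u\in H^1(M)\,,
\end{equation}
where $\overline u$ is the mean of $u$. We denote by $c_d$ the largest such $c$. The proof in \cite{Fr} is by compactness and gives no computable lower bound on $c_d$.

Constants in stability inequalities have since been studied intensively. On $\R^d$, Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} obtained an explicit constant of the optimal order $1/d$, and K\"onig \cite{Ko} showed that the best one is attained. Exact values are known for some reverse and some one-dimensional fractional Sobolev inequalities \cite{Ko2,PeWeWu}. Concerning quartic remainders, Brigati, Dolbeault and Simonov \cite{BrDoSi} made the subcritical results of \cite{Fr} constructive, Chen, Lam and Lu \cite{ChLaLu} found sharp constants for logarithmic Sobolev inequalities on cycles, and Li and Wei \cite{LiWe} found the order in $d$ of the constant in the inequality of Frank and Peteranderl \cite{FrPe}.

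The work closest to ours is that of Andrade, K\"onig, Ratzkin and Wei \cite{AnKoRaWe}. On a general closed manifold they identify a local threshold and a one-bubble threshold, and they prove that the best stability constant is attained if it lies below both. They also give a condition on the mass of the Green's function under which it lies below the second one. They describe the exact value of the constant as a wide open question. Here we determine it for \eqref{eq:frank} in low dimensions, and asymptotically in high dimensions.

\subsection{Main results}

Let $S_d=\frac{d(d-2)}4|\Sph^d|^{2/d}$ be the Sobolev constant of $\R^d$ and set
$$
\theta_d:=\frac Y{S_d}=\frac{d-2}d\left(\frac{2\pi}{\sqrt{d-2}}\,\frac{|\Sph^{d-1}|}{|\Sph^d|}\right)^{2/d}.
$$
Testing \eqref{eq:frank} with a concentrating bubble gives $c_d\leq1-\theta_d$. This is the one-bubble threshold.

\begin{theorem}\label{main}
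Let $3\leq d\leq6$. Then $c_d=1-\theta_d$, and with this constant \eqref{eq:frank} is strict for every nonconstant $u\in H^1(M)$.
\end{theorem}

\emph{Remarks.} (a) For instance, $c_3=1-\frac13\sqrt[3]{16}=0.16005\ldots$.\\
(b) The local threshold was computed in \cite{Fr} and equals $\frac{4(d-1)}{3(d^2-4)}$. It exceeds $1-\theta_d$ in every dimension, by \eqref{eq:thetabound} below.

\medskip

Our second result holds in all dimensions. Let
$$
K:=\min_{\tau>0}\frac{4\tau}{(1-e^{-\tau})^2}=9.82\ldots\,.
$$

\begin{theorem}\label{main2}
For every $d\geq3$,
$$
\frac1{d^2}\leq c_d\leq\frac K{d^2}\,,
\qquad\text{and}\qquad
\lim_{d\to\infty}d^2c_d=K\,.
$$
\end{theorem}

\emph{Remark.} Both thresholds are of order $1/d$. The smaller order $1/d^2$ comes from functions that do not depend on the circle variable and stay at a positive distance from the constants.

\medskip

Thus the formula in Theorem \ref{main} cannot hold for all $d$. Our last result makes this precise.

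\begin{theorem}\label{main3}
Let $d\geq28$. Then $c_d<1-\theta_d$, and there is a nonconstant $u$ for which \eqref{eq:frank} with $c=c_d$ is an equality.
\end{theorem}

\emph{Remarks.} (a) The mechanism behind Theorem \ref{main3} is that of \cite{AnKoRaWe}, where a study of their criteria on $\Sph^1\times\Sph^{d-1}$ is announced. We give a short direct proof, which includes sign-changing functions.\\
(b) We do not obtain the exact value of $c_d$ for any fixed $d\geq7$. In particular, we leave open whether $c_d=1-\theta_d$ for $7\leq d\leq27$.

\medskip

The next three sections contain the proofs of the three theorems. The tools developed in the first of them are used again in the other two.

\section{Proof of Theorem \ref{main}}

Until Lemma \ref{duality} the dimension $d\geq3$ is arbitrary. We abbreviate
$$
a:=\frac{d-2}2\,,\quad n:=d-1\,,\quad r:=2+\frac1a\,,\quad T:=\frac{2\pi}{\sqrt{d-2}}\,,\quad k:=\frac1{aT}=\frac1{\pi\sqrt{2a}}\,,
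$$
so that $q=2+2/a=2(r-1)$ and $ar=n$. We use coordinates $(t,\omega)\in\R/\Z\times\Sph^n$ on $M$. From now on, integrals and norms on $M$ and $\Sph^n$ refer to the uniform \emph{probability} measures, and a bar denotes the mean. Let
$$
\mathcal F[f]:=\int_{\Sph^n}\big(f^2+a^{-2}|\nabla f|^2\big)d\omega\,,\qquad
E[u]:=k^2\|\partial_tu\|_2^2+\int_0^1\mathcal F[u(t,\cdot)]\,dt\,.
$$
Then $E=\mathcal E_g/(a^2\mathrm{Vol}_g(M))$, and \eqref{eq:sob} reads $E[u]\geq\|u\|_q^2$. In terms of
$$
\delta=\delta[u]:=1-\frac{\|u\|_q^2}{E[u]}\,,\qquad x=x[u]:=1-\frac{\overline u^2}{E[u]}\in[0,1]\,,
$$
inequality \eqref{eq:frank} is $\delta\geq cx^2$.

We write $\mathcal F[f]=\|Af\|_2^2$, where $A$ multiplies spherical harmonics of degree $\ell$ by $1+\ell/a$. We denote by $G$ the inverse of $A^2-k^2\partial_t^2$, the operator associated with $E$.

We begin with some inequalities on a single slice $\{t\}\times\Sph^n$. The upper bound in (a) is the case $m=1$, on the round sphere, of the weighted Yamabe inequality studied by Case \cite{Ca}. We include its short derivation.

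\begin{lemma}\label{slice}
Let $0\neq f\in C^\infty(\Sph^n)$ and $\xi:=\mathcal F[f]/\|f\|_r^2$.
\begin{enumerate}
\item[(a)] We have $\|f\|_r^q\leq\|f\|_q^q\leq\xi\|f\|_r^q$. The second inequality is an equality for $f=(\alpha-\alpha'\omega_d)^{-a}$ with $\alpha>|\alpha'|$.
\item[(b)] If $f\geq0$, then $\|f\|_r\leq\xi^{a+1}\,\overline f$.
\item[(c)] If $Af\geq0$, then $\|f\|_r\leq\xi^a\,\overline f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) is H\"older's. For the second we use the theorem of Del Pino and Dolbeault \cite{DPDo} that
$$
\int_{\R^n}|F|^q\leq C_n\int_{\R^n}|\nabla F|^2\,\Big(\int_{\R^n}|F|^r\Big)^{2/n},
$$
with equality for $F=(\epsilon+|\bx|^2)^{-a}$, $\epsilon>0$. Under stereographic projection $J:=2/(1+|\bx|^2)=1+\omega_d$. Take $F=J^af$. Up to the factor $|\Sph^n|$, the three integrals become
$$
\int(1+\omega_d)|f|^q\,,\quad
\int\Big((1+\omega_d)|\nabla f|^2+\big(a^2+a(n-a)\omega_d\big)f^2\Big)\,,\quad
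\int|f|^r\,.
$$
We add the corresponding inequality with $-\omega_d$ in place of $\omega_d$ and obtain $\|f\|_q^q\leq C\mathcal F[f]\|f\|_r^{q-2}$, with equality for the stated functions. These include the constants, so $C=1$.

Part (b) follows from (a) and H\"older's inequality $\|f\|_r^{r(q-1)}\leq\|f\|_1^{q-r}\|f\|_q^{q(r-1)}$, since $(r-1)/(q-r)=a+1$.

For (c) we use the sharp inequality $\|f\|_r^2\leq\langle f,Af\rangle$. This is the dual form of the Hardy--Littlewood--Sobolev inequality on $\Sph^n$; see \cite{Li,Be}. Together with H\"older's inequality it gives
$$
\|f\|_r\leq\|Af\|_{r'}\leq\|Af\|_1^{1/n}\|Af\|_2^{2a/n}=\big(\overline f\,\mathcal F[f]^a\big)^{1/n}.
$$
This is the claim, because $n=2a+1$.
\end{proof}

Next we reduce to one dimension. For $0\leq\eta<1$ we set $b:=1-\eta$, $\gamma:=2\eta/b$ and
$$
j(\zeta):=2k\int_0^\infty\Big(1-s^{1/a}-(\zeta/s)^{1/b}\Big)_+^{1/2}ds\,,\qquad
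\zeta_*:=\frac{a^ab^b}{(a+b)^{a+b}}\,.
$$
If $u\in C^\infty(M)$ does not vanish identically on any slice, we put
$$
U(t):=\|u(t,\cdot)\|_r\,,\qquad\xi(t):=\mathcal F[u(t,\cdot)]/U(t)^2\geq1\,.
$$

\begin{lemma}\label{reduction}
Let $u$ be as above with $\|u\|_q=1$. There are $\mu,H>0$ such that
$$
Q(s):=s^2-\mu s^q-Hs^{-\gamma}\,,\qquad s>0\,,
$$
is nonnegative precisely on $[\min U,\max U]$. Moreover, $\zeta:=\mu^aH^b\leq\zeta_*$ and
$$
E[u]\geq\mu+H\int_0^1\xi U^{-\gamma}\,dt+\mu^{-a}j(\zeta)\,.
$$
\end{lemma}

\begin{proof}
We have $1-Q(s)/s^2=\mu s^{2/a}+Hs^{-2/b}$. We require this function to equal one at $\min U$ and $\max U$, with vanishing derivative if these points coincide. The two linear equations have a positive solution $(\mu,H)$, and strict convexity in $\log s$ gives the assertion on the sign of $Q$. Note that
\begin{equation}\label{eq:endpoints}
\zeta=s(1-s^{1/a})^b\qquad\text{for }s=\mu^a(\min U)^2\text{ and }s=\mu^a(\max U)^2\,.
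\end{equation}
Hence $\zeta\leq\zeta_*$.

By the Schwarz inequality and Lemma \ref{slice}(a),
$$
|U'|^2=U^{-q}\Big(\int_{\Sph^n}|u|^{r-2}u\,\partial_tu\,d\omega\Big)^2\leq\xi\int_{\Sph^n}(\partial_tu)^2\,d\omega\,.
$$
The same lemma gives $\int_0^1\xi U^q\,dt\geq1$. Therefore
$$
E[u]\geq\int_0^1\Big(\frac{k^2U'^2}\xi+\xi U^2\Big)dt
\geq\mu+H\int_0^1\xi U^{-\gamma}\,dt+\int_0^1\Big(\frac{k^2U'^2}\xi+\xi Q(U)\Big)dt\,.
$$
The last integrand is at least $2k|U'|\sqrt{Q(U)}$. Since $U$ is periodic, the last integral is at least $4k\int_0^\infty Q_+^{1/2}\,ds$. In the variable $\mu^as^2$ this becomes $\mu^{-a}j(\zeta)$.
\end{proof}

To bound $j$ from below we represent it as a superposition of piecewise linear functions. The way we treat the quotient of gamma functions below is standard; see \cite{KaPr}. Define, for $y>0$,
$$
\phi(y):=\frac1y\left(\frac{e^{-y/a}}{1-e^{-y/a}}+\frac{e^{-\eta y/b}}{1-e^{-y/b}}-\frac{e^{-\sigma y}}{1-e^{-y/(a+b)}}\right),\qquad\sigma:=\frac{\eta+1/2}{a+b}\,.
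$$
This function is bounded. In estimating it we use the increasing function $h_1(s):=\frac12\coth\frac s2-\frac1s$ and the function $h_2(s):=\frac1s-\frac1{2\sinh(s/2)}$. They satisfy the classical bounds
\begin{equation}\label{eq:h}
\frac s{12}-\frac{s^3}{720}\leq h_1(s)\leq\frac s{12}\,,\qquad
\frac s{24}-\frac{7s^3}{5760}\leq h_2(s)\leq\frac s{24}\qquad(s>0)\,.
\end{equation}

\begin{lemma}\label{representation}
Let $0\leq\eta\leq\frac1{d+1}$ or $\eta=\frac1n$. Then $\phi\geq0$. Let $\nu:=\delta_0+\sum_{m\geq1}\frac1{m!}\phi^{*m}\,dy$, where $\delta_0$ is the Dirac mass at zero, and let $j_*:=b^{-1/2}(b/(a+b))^\eta$. Then
\begin{equation}\label{eq:rep}
j(\zeta)=j_*\int_{[0,\infty)}(\zeta_*e^{-y}-\zeta)_+\,d\nu(y)\,,
\end{equation}
and, for $p>0$,
\begin{equation}\label{eq:laplace}
j_*\zeta_*^p\int_{[0,\infty)}e^{-py}\,d\nu(y)=\Phi(p):=k\sqrt\pi\,\frac{\Gamma(ap+1)\,\Gamma(bp+\eta)}{\Gamma((a+b)p+\eta+\frac12)}\,.
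\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $D:=b\sigma-\eta=\frac12-a\sigma$. It is nonnegative because $\eta\leq1/n$. With $\chi(\alpha):=\frac12\coth\frac y{2\alpha}$ we have
$$
e^{\sigma y}y\phi(y)=\frac{e^{-Dy/a}}{2\sinh\frac y{2a}}+e^{Dy/b}\big(\chi(b)+\tfrac12\big)-\big(\chi(a+b)+\tfrac12\big)\,.
$$
Using $e^s\geq1+s$, $2\sinh\frac y{2a}\geq\frac ya$ and $\chi(b)\geq\frac by$, we find
\begin{equation}\label{eq:sigma}
e^{\sigma y}y\phi(y)\geq\Sigma+\frac{Dy}{2b}\,,
\end{equation}
where
$$
\Sigma:=\chi(2a)-\chi(a)+\chi(b)-\chi(a+b)=h_1(\tfrac yb)-h_1(\tfrac y{a+b})-h_2(\tfrac ya)\,.
$$
The function $\chi$ is convex, since $y\chi'(\alpha)=(s/\sinh s)^2$ with $s=y/(2\alpha)$. Hence $\Sigma\geq0$ if $b\leq a$. The only remaining case is $d=3$, $\eta\leq\frac14$. There $\Sigma\geq-y/12$ and $D\geq\frac15$. Thus $\phi\geq0$ in all cases.

\medskip

\emph{Step 2.} By Stirling's formula, $\log(\Phi(p)/(j_*\zeta_*^p))\to0$ as $p\to\infty$. The formula $(\log\Gamma)''(z)=\int_0^\infty se^{-zs}(1-e^{-s})^{-1}ds$ shows that the second derivative of this function is $\int_0^\infty e^{-py}y^2\phi\,dy$. So the function equals $\int_0^\infty e^{-py}\phi\,dy$, and exponentiation gives \eqref{eq:laplace}.

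For $p>1$, the substitution $s=s_1^a$, $\zeta=s_1^as_2^b$ and Dirichlet's integral give
$$
\int_0^\infty j(\zeta)\zeta^{p-2}\,d\zeta=2kab\iint s_1^{ap-1}s_2^{b(p-1)-1}(1-s_1-s_2)_+^{1/2}\,ds_1\,ds_2=\frac{\Phi(p)}{p(p-1)}\,.
$$
By \eqref{eq:laplace}, the right side of \eqref{eq:rep} has the same Mellin transform. Both sides are continuous, so they agree.
\end{proof}

Each affine minorant of $j$ yields an inequality of the form
\begin{equation}\label{eq:line}
E[u]+\beta\,\overline u^2\geq\Lambda\|u\|_q^2\,.
\end{equation}
We call $u$ a \emph{potential} if $u=Gw$ with a smooth $w>0$.

\begin{lemma}\label{lines}
Let $0<\eta\leq\frac1{d+1}$ or $\eta=\frac1n$. Let $\delta_0\leq\nu'\leq\nu$ be a measure and put $X:=\int e^{-y}d\nu'$ and $Z:=\int d\nu'$. Then \eqref{eq:line} holds with
\begin{align*}
\Lambda&=\frac{a+1}a(aj_*\zeta_*X)^{2/d}=\frac{a+1}{a+b}\big(\sqrt b\,X\big)^{2/d},\\
\beta&=\eta\,b^{b/\eta}(j_*Z)^{1/\eta}=\frac\eta{a+b}\big(\sqrt b\,Z\big)^{1/\eta}
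\end{align*}
for all $0\leq u\in H^1(M)$ if $\eta\leq\frac1{d+1}$, and for all potentials if $\eta=\frac1n$.
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth and positive with $\|u\|_q=1$. Let $u_0(t):=\int u(t,\omega)\,d\omega\leq U(t)$. We claim that $\xi\geq(U/u_0)^\gamma$. If $\eta\leq\frac1{d+1}$, then $\gamma\leq\frac1{a+1}$ and this follows from Lemma \ref{slice}(b). If $\eta=\frac1n$, then $\gamma=\frac1a$. For a potential $u=Gw$ we have
$$
Au(t,\cdot)=\frac1{2k}\int_\R e^{-|t-t'|A/k}\,w(t',\cdot)\,dt'\geq0\,,
$$
because the kernel of $e^{-sA}$ is $e^{-s}$ times the Poisson kernel of the unit ball at radius $e^{-s/a}$. So Lemma \ref{slice}(c) gives the claim.

By Jensen's inequality, $\int\xi U^{-\gamma}dt\geq\overline u^{-\gamma}$. By \eqref{eq:rep}, $j(\zeta)\geq j_*(\zeta_*X-Z\zeta)$. Lemma \ref{reduction} now gives
$$
E[u]\geq\big(\mu+j_*\zeta_*X\mu^{-a}\big)+\big(H\overline u^{-\gamma}-j_*ZH^b\big)\,.
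$$
The minimum of the first bracket over $\mu>0$ is $\Lambda$. The minimum of the second over $H>0$ is $-\beta\overline u^2$.
\end{proof}

Near the constants we use small values of $\eta$. Let
$$
P(\eta):=\frac1{12}-\frac\eta2+\frac b{12a}+\frac b{24(a+b)}\,,\qquad\rho(\eta):=\frac1{8P(\eta)-\eta^2}\,.
$$
The function $P$ is decreasing, so $\rho$ is increasing as long as it is positive.

\begin{lemma}\label{quartic}
Let $0\leq\eta\leq\min\{\frac16,\frac1{d+1}\}$ with $2\eta\leq3P(\eta)$. Then
\begin{equation}\label{eq:philower}
\phi(y)\geq b^{-1}P(\eta)\,e^{-y}\qquad\text{for }0<y\leq\tfrac32\,,
\end{equation}
and, for all $0\leq u\in H^1(M)$,
\begin{equation}\label{eq:quartic}
E[u]-\frac{2\eta}d\big(E[u]-\overline u^2\big)\geq\Big(1-\frac2d\,\rho(\eta)\,\eta^2\Big)\|u\|_q^2\,.
\end{equation}
\end{lemma}

\begin{proof}
With $s=y/b$ and $s'=y/(a+b)$ we have the identity
\begin{align*}
y\phi(y)={}&h_1(\tfrac ya)+e^{-\eta s}h_1(s)+e^{-\eta s'}h_2(s')-\tfrac12(1-e^{-\eta s})\\
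&+\Big(\frac{1-e^{-\eta s'}}{s'}-\frac{1-e^{-\eta s}}s\Big)\,.
\end{align*}
The last bracket is nonnegative. Let $y\leq\frac32$. By \eqref{eq:h}, $a\geq\frac12$ and $\eta\leq\frac16$, each of the first three terms is at least $1-y/4$ times its linearization at $y=0$. Put $\kappa:=P(\eta)/b$. By assumption $\frac\eta{2b}\leq\frac34\kappa$, and so
$$
\phi(y)\geq\Big(\kappa+\frac\eta{2b}\Big)\Big(1-\frac y4\Big)-\frac\eta{2b}\geq\kappa\Big(1-\frac y2\Big)\geq\kappa e^{-y}\,.
$$

For $\eta=0$, \eqref{eq:quartic} is \eqref{eq:sob}, so let $\eta>0$. Since $b^{-1/2}-1\leq\frac\eta{2b}\leq\frac34\kappa$, there is a $y_1\leq\log4<\frac32$ such that $\nu':=\delta_0+\kappa e^{-y}1_{[0,y_1]}\,dy$ has mass $Z=b^{-1/2}$. Then
$$
1-\frac XZ=\frac{(Z-1)^2}{2\kappa Z}=\frac{\sqrt{4+\eta^2/b}-2}{2\kappa}\leq\frac{\eta^2}{8P(\eta)}\,.
$$
Hence $(X/Z)^{2/d}\geq(1+\rho\eta^2)^{-2/d}\geq1-\frac2d\rho\eta^2$. It remains to apply Lemma \ref{lines} and to multiply by $\frac{a+b}{a+1}=1-\frac{2\eta}d$.
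\end{proof}

In low dimensions, duality removes the restrictions on $u$. The kernel of $G$ is the periodization of the Green's function of the cylinder,
\begin{equation}\label{eq:green}
G(t,\omega;t',\omega')=\frac{aT}2\sum_{m\in\Z}\big(2\cosh(T(t-t'+m))-2\,\omega\cdot\omega'\big)^{-a}.
\end{equation}
It is also a time integral of products of heat kernels, and the heat kernel of a circle is smallest at antipodal points. So we can bound it from below by taking $t-t'=\frac12$ and keeping two terms. This gives
$$
G\geq g_d:=aT\big(2\cosh(T/4)\big)^{-2a}.
$$
We have $g_3>0.6$, $g_4>0.39$, $g_5>0.22$ and $g_6>0.12$.

\begin{lemma}\label{duality}
Let $3\leq d\leq6$, $\Lambda>0$ and $0<\beta<g_d$.
\begin{enumerate}
\item[(a)] If \eqref{eq:line} holds for all $u\geq0$, then it holds for all $u\in H^1(M)$.
\item[(b)] If \eqref{eq:line} holds for all potentials, then it holds for all $u\in H^1(M)$ with $(\Lambda,\beta)$ replaced by either of the pairs
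$$
\Big(\Lambda\,,\ \frac\beta{1-\beta}\Big)\,,\qquad
\Big(\Lambda\Big(1+\frac{\beta^2}{4(1+\beta)}\Big)^{-1},\ \beta\Big)\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The operator associated with the left side of \eqref{eq:line} has an inverse with kernel $G-\beta'$, where $\beta'=\beta/(1+\beta)$. So \eqref{eq:line} holds on all of $H^1(M)$ if and only if
\begin{equation}\label{eq:dual}
\langle w,Gw\rangle-\beta'\,\overline w^2\leq\Lambda^{-1}\|w\|_{q'}^2\qquad\text{for all }w\in L^{q'}(M)\,.
\end{equation}
If $\beta'<g_d$, the kernel is positive and it suffices to consider smooth $w>0$.

For (a), let $u=Gw-\beta'\overline w>0$. Then $\Lambda\|u\|_q^2\leq\langle w,u\rangle\leq\|w\|_{q'}\|u\|_q$, which implies \eqref{eq:dual}.

For (b), let $u=Gw$ and $m:=\overline u^2/E[u]\in[0,1]$. Since $E[u]=\langle w,u\rangle\leq\|w\|_{q'}\|u\|_q$, the assumption gives $E[u]\leq\Lambda^{-1}(1+\beta m)\|w\|_{q'}^2$. Thus, for any $\beta'<1$,
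$$
\langle w,Gw\rangle-\beta'\,\overline w^2\leq\Lambda^{-1}(1+\beta m)(1-\beta'm)\|w\|_{q'}^2\,.
$$
For $\beta'=\beta$ the product of the two brackets is at most one. For $\beta'=\beta/(1+\beta)$ it equals $1+\beta\beta'm(1-m)\leq1+\beta\beta'/4$. These two choices give the two pairs.
\end{proof}

We now have all the ingredients for the first theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $c:=1-\theta_d$. We need to show that $\delta>cx^2$ whenever $0<x\leq1$. We treat three ranges of $x$. The decimals below are values of closed-form expressions.

\medskip

\emph{Step 1. The range $0<x\leq\frac12$.} Let $\lambda$ be as in the following table.
$$
\begin{array}{c|c|c|c|c|c|c}
d&c&\lambda&P(\lambda/2)&\rho(\lambda/2)&\lambda-\rho(\lambda/2)\lambda^2&dc/2\\\hline
3&0.160052\ldots&1/3&>0.164&<0.78&>0.246&<0.241\\
4&0.087289\ldots&1/4&>0.113&<1.13&>0.179&<0.175\\
5&0.059136\ldots&1/4&>0.084&<1.53&>0.154&<0.148\\
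6&0.044386\ldots&1/5&>0.083&<1.53&>0.138&<0.134
\end{array}
$$
Lemma \ref{quartic} applies to all $\eta\leq\lambda/2$, and $\eta/(a+b)<g_d$ in this range. By Lemma \ref{duality}(a), inequality \eqref{eq:quartic} holds for all $u$. We divide it by $E[u]$ and take $\eta=\lambda x$. This gives
$$
\delta\geq\frac2d\big(\eta x-\rho(\eta)\eta^2\big)\geq\frac2d\big(\lambda-\rho(\lambda/2)\lambda^2\big)x^2>cx^2\,.
$$

\medskip

\emph{Step 2. The range $x_1\leq x\leq1$}, with $x_1$ as in the next table. We apply Lemma \ref{lines} with $\eta=1/n$ and $\nu'=\nu$. By \eqref{eq:laplace},
$$
j_*\zeta_*X=\Phi(1)=k\,\frac{|\Sph^d|}{|\Sph^{d-1}|}\,,\qquad j_*Z=\Phi(0)=k\,B\big(\tfrac1n,\tfrac12\big)\,,
$$
where $B$ is the beta function. Hence potentials satisfy \eqref{eq:line} with
$$
\Lambda=\frac1{\theta_d}\,,\qquad\beta=\beta_0:=\frac1n\Big(1-\frac1n\Big)^{n-1}\Big(\frac{B(\frac1n,\frac12)}{\pi\sqrt{d-2}}\Big)^n.
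$$
The values are as follows.
$$
\begin{array}{c|c|c|c|c}
d&B(\frac1n,\frac12)&\beta_0&\theta_d\beta_0/(c(1-\beta_0))&x_1\\\hline
3&\pi&1/4&<1.750&0.8\\
4&4.20654\ldots&<0.12575&<1.505&0.6\\
5&5.24411\ldots&<0.09099&<1.593&0.6\\
6&6.26865\ldots&<0.08098&<1.898&0.9
\end{array}
$$
In each case $\beta_0<g_d$. The first pair in Lemma \ref{duality}(b) gives, for all $u$,
\begin{equation}\label{eq:bubbleline}
1-\delta\leq\theta_d+\frac{\theta_d\beta_0}{1-\beta_0}(1-x)\,.
\end{equation}
For $x_1\leq x<1$ the right side is smaller than $\theta_d+c(1+x)(1-x)=1-cx^2$.

For $x=1$ we get $\delta\geq c$. Suppose that equality holds. Then $u$ is an optimizer for \eqref{eq:bubbleline}. By the Euler--Lagrange equation, $|u|^{q-2}u$ is an optimizer for the dual inequality \eqref{eq:dual}, whose kernel $G-\beta_0$ is strictly positive. So $u$ does not change sign, which contradicts $\overline u=0$.

\medskip

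\emph{Step 3. The range $\frac12\leq x\leq x_1$.} Again we use Lemma \ref{lines} with $\eta=1/n$. For $d=3,4,5$ we take $\nu'=\delta_0$, so that $X=Z=1$, and pass to the second pair in Lemma \ref{duality}(b).

For $d=6$ we have $a=2$, $b=\frac45$ and $\sigma=\frac14$. By \eqref{eq:sigma} and \eqref{eq:h},
$$
\phi(y)\geq\tfrac3{56}\,e^{-y/4}(1-0.051\,y^2)\geq\tfrac3{56}\,e^{-y/2}\qquad\text{for }y\leq\log16\,.
$$
We take $\nu'=\delta_0+\frac3{56}e^{-y/2}1_{[0,\log16]}\,dy$, so that $X=\frac{265}{256}$ and $Z=\frac{121}{112}$, and pass to the first pair in Lemma \ref{duality}(b).

That lemma applies in all four cases, since the $\beta$ from Lemma \ref{lines} is at most $\beta_0$. We obtain $\Lambda(1-\delta)\leq1+\beta(1-x)$ for all $u$, with the values below. Here $\Lambda$ is rounded down, $\beta$ is rounded up, and $\Delta(x):=\Lambda(1-cx^2)-1-\beta(1-x)$.
$$
\begin{array}{c|c|c|c|c}
d&\Lambda&\beta&\Delta(1/2)&\Delta(x_1)\\\hline
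3&1.175&0.25&>0.002&>0.004\\
4&1.081&0.109&>0.002&>0.003\\
5&1.048&0.0625&>0.001&>0.0006\\
6&1.0442&0.0641&>0.0005&>0.0002
\end{array}
$$
Since $\Delta$ is concave, it is positive on $[\frac12,x_1]$. Hence $\delta>cx^2$ in this range as well.
\end{proof}

The restriction on the dimension comes from Step 2. The constant $\Lambda=1/\theta_d$ there is exact for every $d$, but Lemma \ref{slice}(c) is not sharp for concentrated slices. For $d=7$ the resulting $\beta_0$ is already too large.

\section{Proof of Theorem \ref{main2}}

For large $d$ the kernel of $G$ is too small for Lemma \ref{duality}. Instead we split $u$ into its positive and negative parts, as in \cite{DEFFL}.

\begin{lemma}\label{sign}
Let $d\geq7$ and $0\leq\eta\leq\frac2{3d}$. Then $\delta\geq\frac2d(\eta x-2\eta^2)$ for all $0\neq u\in H^1(M)$.
\end{lemma}

\begin{proof}
Since $b\geq\max\{0.9,\frac{d-2}d\}$, we have
$$
P(\eta)\geq\frac1{12}-\frac1{3d}+\frac1{6d}+\frac{0.9}{12d}\geq0.07\,.
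$$
So Lemma \ref{quartic} applies, and $\rho(\eta)\leq\frac{15}8$.

Let $N:=\|u_+\|_q^2+\|u_-\|_q^2\leq E[u]$ and $s:=\|u_+\|_q\|u_-\|_q/N$. The sets $\{u>0\}$ and $\{u<0\}$ are disjoint, so H\"older's inequality gives $\overline{u_+}\,\overline{u_-}\leq sN/2$. Interpolating the $\ell^{q/2}$ norm on $\R^2$ between the $\ell^1$ and $\ell^2$ norms, we find
$$
\|u\|_q^2\leq N(1-2s^2)^{2/d}\leq N\big(1-\tfrac4ds^2\big)\,.
$$
We apply \eqref{eq:quartic} to $u_+$ and $u_-$ and use $2\eta s\leq4s^2+\eta^2/4$. This gives
$$
E[u]-\frac{2\eta}d\big(E[u]-\overline u^2\big)\geq N\Big(1-\frac{15\eta^2}{4d}-\frac{2\eta s}d\Big)\geq\|u\|_q^2-\frac{4\eta^2}dE[u]\,,
$$
which is the claim.
\end{proof}

The upper bound comes from the functions
$$
f_\lambda(\omega):=\big(\lambda-\sqrt{\lambda^2-1}\,\omega_d\big)^{-a},\qquad\lambda\geq1\,.
$$
They satisfy
\begin{equation}\label{eq:flambda}
\|f_\lambda\|_r=1\,,\qquad\|f_\lambda\|_q^q=\lambda\,,\qquad\mathcal F[f_\lambda]=\lambda\,,\qquad\overline{f_\lambda}=\Big(\frac2{1+\lambda}\Big)^a.
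\end{equation}
The first two identities follow from $\int(\alpha-\alpha'\omega_d)^{-n}d\omega=(\alpha^2-\alpha'^2)^{-n/2}$ and its derivative in $\alpha$. The third is the case of equality in Lemma \ref{slice}(a), and the last is Newton's theorem.

The next lemma says that, as $d\to\infty$, almost optimizers in Lemma \ref{slice}(a) have a mean that is no smaller than that of the $f_\lambda$ with the same energy.

\begin{lemma}\label{gauss}
Let $\tau\geq0$. Along a sequence $d\to\infty$, let $f=f^{(d)}\in C^\infty(\Sph^n)$ satisfy
$$
\|f\|_r=1\,,\qquad\mathcal F[f]\leq1+\frac{2\tau+o(1)}d\,,\qquad\mathcal F[f]-\|f\|_q^q=o(1/d)\,.
$$
Then $\liminf\overline f^{\,2}\geq e^{-\tau}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $q_0:=2n/(n-2)>q$ and $\mathcal F_0[f]:=\|f\|_2^2+\frac4{n(n-2)}\|\nabla f\|_2^2$. By \cite[Theorem 1.1]{DEFFL} and stereographic projection, there is a universal $c_*>0$ such that
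$$
\mathcal F_0[f]-\|f\|_{q_0}^2\geq\frac{c_*}n\inf_\psi\mathcal F_0[f-\psi]\,.
$$
The infimum is over the rotations $\psi$ of $Cf_\lambda^{(n-2)/(n-1)}$ with $C\in\R$ and $\lambda\geq1$. For these, $\|\psi\|_{q_0}=|C|$.

We have $\mathcal F_0[f]=\mathcal F[f]+O(d^{-2})$ and $\|f\|_{q_0}^2\geq\|f\|_q^2=\|f\|_q^q+O(d^{-2})$. So the left side above is $o(1/d)$. Hence there are $\psi$ with $\|f-\psi\|_{q_0}\to0$, and $|C|\to1$. After a rotation and a change of sign, $\|f-f_\lambda^{(n-2)/(n-1)}\|_2\to0$ for some $\lambda=\lambda_d$.

\medskip

\emph{Step 2.} Since $\log s\leq a(s^{1/a}-1)$,
\begin{equation}\label{eq:entropy}
\int|f|^r\log|f|\,d\omega\leq a\big(\|f\|_q^q-1\big)\leq\tau+o(1)\,.
\end{equation}
Thus the functions $|f|^r$ are uniformly integrable, and so $\|f\|_1$ is bounded away from zero. By Jensen's inequality and \eqref{eq:flambda}, $\|f\|_1\leq(2/(1+\lambda))^{(n-2)/2}+o(1)$. Hence $a(\lambda-1)$ is bounded.

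Consider any subsequence along which $a(\lambda-1)$ converges, say to $\alpha^2$. The variable $\sqrt d\,\omega_d$ converges in law to a standard Gaussian $\mathcal N$. Therefore $f$ converges in law to $e^{\alpha\mathcal N-\alpha^2}$. Fatou's lemma and \eqref{eq:entropy} give $\alpha^2\leq\tau$. Since $\|f\|_2\leq1$, the means converge as well, and $\overline f^{\,2}\to e^{-\alpha^2}\geq e^{-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1. The two bounds.} For $d\leq6$ the lower bound follows from Theorem \ref{main}. For $d\geq7$ we use Lemma \ref{sign} with $\eta=2x/(3d)$ and obtain
$$
\delta\geq\frac4{3d^2}\Big(1-\frac4{3d}\Big)x^2\geq\frac{x^2}{d^2}\,.
$$
For the upper bound, let $u(t,\omega)=f_\lambda(\omega)$ with $\lambda=e^{2\tau/d}$. By \eqref{eq:flambda},
$$
\delta=1-\lambda^{-2/d}\leq\frac{4\tau}{d^2}\,,\qquad1-x=\frac1\lambda\Big(\frac2{1+\lambda}\Big)^{2a}\leq\lambda^{-d/2}=e^{-\tau}\,.
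$$
Optimizing in $\tau$ gives $c_d\leq K/d^2$.

\medskip

\emph{Step 2. Almost minimizers.} Choose smooth $u=u^{(d)}$ with $\|u\|_q=1$ and $d^2\delta/x^2\leq d^2c_d+1/d\leq11$. The smooth curve $t\mapsto u(t,\cdot)$ cannot cover a two-dimensional disc. So, after adding a small function of $\omega$, we may assume that no slice of $u$ vanishes identically. We pass to a subsequence that realizes $\liminf d^2c_d$ and along which $d^2\delta/4$ converges to some $\tau\geq0$. Then
$$
E[u]^{d/2}=1+\frac{2\tau+o(1)}d\,.
$$

Lemma \ref{sign} with $\eta=\min\{\frac2{3d},\frac x4\}$ gives $\delta\geq\eta x/d$, and so $\eta\leq11x/d$. For $d>44$ this forces $\eta=\frac2{3d}$ and
\begin{equation}\label{eq:xlower}
x\geq2/33\,.
\end{equation}

\medskip

\emph{Step 3. The dependence on $t$ is negligible.} We apply Lemma \ref{reduction} with $\eta=0$ and write $\zeta=(1-\epsilon)\zeta_*$. By \eqref{eq:rep} and \eqref{eq:philower}, with $j_*=1$ and $P(0)\geq\frac1{12}$,
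$$
j(\zeta)\geq\zeta_*\Big(\epsilon+\frac1{12}\int_0^{\epsilon/2}(\epsilon-s)\,ds\Big)=\zeta_*\Big(\epsilon+\frac{\epsilon^2}{32}\Big)\,.
$$
We insert $H=\zeta\mu^{-a}$ and minimize over $\mu$. This gives
$$
E[u]^{d/2}\geq1+(1-\epsilon)\int_0^1(\xi-1)\,dt+\frac{\epsilon^2}{32}\,.
$$
Consequently $\epsilon\to0$ and
\begin{equation}\label{eq:xi}
\int_0^1(\xi-1)\,dt\leq\frac{2\tau+o(1)}d\,.
\end{equation}

Both values of $s$ in \eqref{eq:endpoints} satisfy $-s\log s\geq a\zeta\to1/e$, so both tend to $1/e$. Hence $\max U/\min U\to1$. By Lemma \ref{slice}(a), $\int U^q\leq1\leq\int\xi U^q$. It follows that $U\to1$ uniformly, and so $U^{q-2}=1+o(1/d)$. Therefore
$$
1\leq\int_0^1\xi U^q\,dt=\int_0^1\xi U^2\,dt+o(1/d)\leq E[u]+o(1/d)=1+o(1/d)\,.
$$
Put $D(t):=\xi(t)-\|u(t,\cdot)\|_q^q/U(t)^q\geq0$. The gap in the first inequality is $\int DU^q\,dt$, and the gap in the second is $k^2\|\partial_tu\|_2^2$. Since $k^2=1/(\pi^2(d-2))$, we conclude that
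$$
\int_0^1D\,dt=o(1/d)\qquad\text{and}\qquad\|\partial_tu\|_2\to0\,.
$$

\medskip

\emph{Step 4. Conclusion.} Choose $R_d\to\infty$ with $R_d\int D\,dt=o(1/d)$. By \eqref{eq:xi} there is a $t_0$ with
$$
\xi(t_0)-1+R_dD(t_0)\leq\frac{2\tau+o(1)}d\,.
$$
Then Lemma \ref{gauss} applies to $f=u(t_0,\cdot)/U(t_0)$. Since $|\overline u-U(t_0)\overline f|\leq\|\partial_tu\|_2\to0$, we obtain $\limsup x\leq1-e^{-\tau}$. By \eqref{eq:xlower}, $\tau>0$. Thus
$$
\liminf_{d\to\infty}d^2c_d\geq\frac{4\tau}{(1-e^{-\tau})^2}\geq K\,,
$$
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main3}}

The following lemma is a version, for our manifold, of the mass criterion in \cite{AnKoRaWe}.

\begin{lemma}\label{mass}
If $c_d=1-\theta_d$, then $m_d:=aT\big(2\sinh(T/2)\big)^{-2a}\leq2(1-\theta_d)$.
\end{lemma}

\begin{proof}
Let $c=1-\theta_d$. Since $x^2\geq2x-1$, the assumption implies $\|u\|_q^2\leq\theta_dE[u]+2c\,\overline u^2$ for all $u$. So \eqref{eq:dual} holds with $\Lambda=1/\theta_d$ and $\beta'=2c/(1+c)$. In particular,
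\begin{equation}\label{eq:massdual}
\langle w,Gw\rangle\leq\theta_d\|w\|_{q'}^2+2c\,\overline w^2\,.
\end{equation}
We use the local coordinate $\bx=e^{Tt}\omega\in\R^d$ and fix a small ball around a unit vector $\bx_0$. On this ball we set
$$
w=|\bx|^{a+2}\Big(\frac\epsilon{\epsilon^2+|\bx-\bx_0|^2}\Big)^{a+2},
$$
and we set $w=0$ elsewhere.

The term $m=0$ in \eqref{eq:green} is a multiple of $|\bx|^a|\bx'|^a|\bx-\bx'|^{2-d}$. The second factor in $w$ is an optimizer of the corresponding Hardy--Littlewood--Sobolev inequality on $\R^d$ \cite{Li}. Restricting it to the ball changes both sides of that inequality by $O(\epsilon^d)$. So this term contributes $\theta_d\|w\|_{q'}^2+O(\epsilon^d)$ to $\langle w,Gw\rangle$.

As $\epsilon\to0$, the density $w/\overline w$ concentrates at $\bx_0$. So the terms $m=\pm1$ contribute $(m_d+o(1))\overline w^2$. The remaining terms are positive. Since $\overline w^2$ is of exact order $\epsilon^{d-2}$, the claim follows from \eqref{eq:massdual}.
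\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Step 1. The strict inequality.} The classical bound $\Gamma(s+\frac12)/\Gamma(s)\geq\sqrt{s-1/4}$, $s\geq1$, gives
\begin{equation}\label{eq:thetabound}
d(1-\theta_d)\leq-d\log\theta_d\leq(d-1)\log\frac d{d-2}+\log\frac d{d-\frac12}-\log(2\pi)\,.
\end{equation}
The right side decreases in $d$. It is less than $0.55$ at $d=3$ and less than $0.182$ at $d=28$. Hence $2(1-\theta_d)<0.013$ for $d\geq28$.

On the other hand, $m_{28}=0.0138\ldots$. Moreover, $m_d$ increases for $d\geq28$. Indeed, $aT$ increases, and with $s=\pi/\sqrt{d-2}$ the derivative of $(d-2)\log(2\sinh s)$ with respect to $d$ is
$$
\log(2\sinh s)-\tfrac s2\coth s<0.28-\tfrac12<0\,.
$$
By Lemma \ref{mass}, $c_d<1-\theta_d$.

\medskip

\emph{Step 2. Existence of an optimizer.} Let $(u_i)$ be a minimizing sequence for $\delta/x^2$ with $E[u_i]=1$. We may assume that $u_i\rightharpoonup u$ in $H^1(M)$ and that $x[u_i]\to x_*$. If $x_*=0$, then Lemma \ref{sign} with $\eta=x[u_i]/4$ gives $c_d\geq1/(4d)$. This contradicts $c_d<0.182/d$, so $x_*>0$.

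Since $x^2\geq2x_*x-x_*^2$, every $v\in H^1(M)$ satisfies
$$
\|v\|_q^2\leq\alpha E[v]+2c_dx_*\,\overline v^2\,,\qquad\alpha:=1-2c_dx_*+c_dx_*^2\geq1-c_d>\theta_d\,.
$$
Along $v=u_i$ this becomes an equality in the limit. Let $v_i:=u_i-u$. Aubin's inequality \cite{Au} states that the Sobolev inequality holds on $M$ with any constant smaller than $S_d$, up to a multiple of the squared $L^2$ norm. It implies $\|v_i\|_q^2\leq\theta_dE[v_i]+o(1)$. By the Br\'ezis--Lieb lemma \cite{BrLi}, $\|u_i\|_q^2\leq\|u\|_q^2+\|v_i\|_q^2+o(1)$. Hence
\begin{align*}
\alpha E[u]+\alpha E[v_i]+2c_dx_*\,\overline u^2&=\|u_i\|_q^2+o(1)\\
&\leq\alpha E[u]+2c_dx_*\,\overline u^2+\theta_dE[v_i]+o(1)\,.
\end{align*}
Thus $E[v_i]\to0$. The limit $u$ satisfies $x[u]=x_*>0$ and $\delta[u]=c_dx_*^2$.
\end{proof}

\end{document}
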